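\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}

\title{Dynamic Cheap Talk with a Single Account}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sender reports on a Markov state to a receiver whose actions she never sees. Jain (2026) shows that convex combinations of equilibrium payoffs of persuasion with partial commitment are uniform equilibrium payoffs of this game. We give a shorter proof, in which message quotas are replaced by one number. Each message has a price, and the receiver follows the sender whenever her accumulated bill is below a slowly growing allowance. The argument needs no rational approximation and no transition phases. It also yields one strategy profile that works at every precision, with an error of order $(1-\delta)^{1/3}$ at discount factor $\delta$.
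\end{abstract}

\maketitle

\section{Introduction}

An advisor who never learns what her client does cannot reward or punish him. The client, however, remembers what he has been told, and he can stop listening to an advisor who asks too often for the decisions she likes. How much does he need to keep track of in order to make her advice credible?

We address this question in the model of \citet{jain}. A sender privately observes a pseudo-renewal Markov chain and sends a message in each period to a receiver, whose action is hidden from her. Jain's main theorem compares this game with a static model of persuasion with partial commitment, where the sender's deviations must leave the distribution of messages unchanged. It states that the convex hull of the static equilibrium payoffs consists of uniform equilibrium payoffs.

Jain's proof enforces the distribution of messages directly. This distribution is approximated by a rational one, time is cut into blocks, and each message receives a quota in each block. The sender splits the receiver's beliefs recursively, and a law of large numbers for Markov chains shows that the quotas seldom bind. Convex combinations require a second construction, with sub-blocks separated by transition phases that bring beliefs back near the prior.

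We prove the same theorem (Theorem~\ref{th:main}) without enforcing the distribution of messages. By linear programming duality, the sender's static equilibrium condition provides a price for each message. The average price in equilibrium is zero, and the sender cannot gain more from a deviation than the prices of the messages on which the receiver acts. The receiver therefore keeps a single account, the sum of the prices of all messages sent. If it exceeds $n^{2/3}$ in period $n$, he acts as if he had heard the cheapest message. This caps the gain from any deviation at $n^{2/3}$. An honest sender's bill is of order $\sqrt n$, so she is rarely overruled. Since the account can add up prices from different static equilibria, convex combinations are covered by the same argument.

\medskip

\textbf{Related Literature}: The model and the inclusion in Theorem~\ref{th:main} are due to \citet{jain}, whose proof is the only earlier one we know. It builds on the quotas of \citet{js} and \citet{rsv}; see also \citet{et}. We retain from Jain's proof the ideas of replacing messages and of alternating between static equilibria. Our sender's strategy is a variant of his, derived from the familiar description of a pseudo-renewal chain as a state that is redrawn at random dates. The static model is related to the credible persuasion of \citet{ll}, and lies between cheap talk \citep{cs} and Bayesian persuasion \citep{kg}.

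The two ideas behind the account are also known. The first is that prices and quotas provide the same incentives; see \citet{rochet}, \citet{mmy}, \citet{rahman} and \citet{bk}. In particular, \citet{frankel} studies budgets in delegation, and \citet{gbi} replace monetary payments by a budget of artificial currency. \citet{klr} relate repeated cheap talk without feedback to money burning, under a different solution concept. The second idea, comparing a running sum with a sublinear margin to obtain approximate equilibria, goes back at least to \citet{radner}. Our contribution is to combine these ideas into a short proof of Jain's theorem.

\medskip

Section~\ref{sec:model} recalls the game. Section~\ref{sec:main} introduces the prices, states the theorem and defines the strategies. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} comment on the argument. Appendix~\ref{app} verifies the construction.

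\section{Model}\label{sec:model}

There are finite sets of states $\Omega$, messages $M$ and actions $A$. In period $n=1,2,\dots$, the sender (she) learns the state $\omega_n$ and chooses a message $m_n$. The receiver (he) hears it and chooses an action $a_n$. Player $i\in\{S,R\}$ earns $u_i(\omega_n,a_n)$, and payoffs are not observed. A strategy $\sigma$ of the sender draws $m_n$ as a function of $(\omega_1,m_1,\dots,m_{n-1},\omega_n)$. A strategy $\tau$ of the receiver draws $a_n$ as a function of $(m_1,a_1,\dots,a_{n-1},m_n)$.

The states form an irreducible Markov chain with transition matrix $Q$, started from its invariant distribution $\mu$. As in \citet{jain}, the chain has the following property.

\begin{definition}
The chain is \textbf{pseudo-renewal} if there are numbers $\beta_\omega\ge0$ with $\sum_\omega\beta_\omega\le1$ such that $Q(\omega'\mid\omega)=\beta_{\omega'}$ whenever $\omega'\ne\omega$.
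\end{definition}

Irreducibility makes every $\beta_\omega$ positive (with a single state, take $\beta_\omega=1$). Setting $\alpha=1-\sum_\omega\beta_\omega\in[0,1)$, we get $\mu(\omega)=\beta_\omega/(1-\alpha)>0$ and
\begin{equation}\label{eq:Q}
Q(\omega'\mid\omega)=\alpha\one_{\{\omega'=\omega\}}+(1-\alpha)\mu(\omega').
\end{equation}

\textbf{Uniform equilibrium:} For $\delta\in(0,1)$, write
\[
\gamma_i^\delta(\sigma,\tau)=(1-\delta)\sum_{n\ge1}\delta^{n-1}\,\EE_{\sigma,\tau}[u_i(\omega_n,a_n)].
\]

\begin{definition}
A vector $e=(e_S,e_R)$ belongs to the set $\mathcal U$ of \textbf{uniform equilibrium payoffs} if each $\epsilon>0$ admits a profile $(\sigma^*,\tau^*)$ and a $\delta_0<1$ with the following property. For all $\delta\ge\delta_0$, we have $\|\gamma^\delta(\sigma^*,\tau^*)-e\|_\infty\le\epsilon$, and no unilateral deviation raises the deviator's $\delta$-discounted payoff by more than $\epsilon$.
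\end{definition}

\section{Main Results}\label{sec:main}

We begin by expressing the sender's static incentive constraint in terms of prices. We then use these prices to build the dynamic strategies.

\subsection{Persuasion with partial commitment}

For $\lambda\in\Delta(M)$, let $\Sigma(\mu,\lambda)$ be the set of families of beliefs $(p_m)_{m\in M}$ with $\sum_m\lambda(m)p_m=\mu$. Take such a family and a response rule $\kappa:M\to\Delta(A)$. The resulting payoffs are
\[
e_i=\sum_{m,\omega,a}\lambda(m)p_m(\omega)\kappa(a\mid m)u_i(\omega,a).
\]
Write $v(\omega,m)=\sum_a\kappa(a\mid m)u_S(\omega,a)$. The triple $(\lambda,(p_m),\kappa)$ is a \emph{static equilibrium} if two conditions hold.

\textbf{Receiver.} Whenever $\lambda(m)>0$,
\begin{equation}\label{EqR}\tag{Eq-R}
\operatorname{Supp}\kappa(\cdot\mid m)\subseteq\arg\max_{a\in A}\sum_\omega p_m(\omega)u_R(\omega,a).
\end{equation}

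\textbf{Sender.} For all $(\tilde p_m)\in\Sigma(\mu,\lambda)$,
\begin{equation}\label{EqS}\tag{Eq-S}
\sum_{m,\omega}\lambda(m)\tilde p_m(\omega)v(\omega,m)\le e_S.
\end{equation}

Let $\mathcal E(\mu)$ collect the payoffs of all static equilibria, with $\lambda$ ranging over $\Delta(M)$. The signaling policy of an equilibrium is $\rho(m\mid\omega)=\lambda(m)p_m(\omega)/\mu(\omega)$.

\medskip

\textbf{Prices.} The arrays $x(\omega,m)=\lambda(m)\tilde p_m(\omega)$ in \eqref{EqS} are exactly the distributions on $\Omega\times M$ with marginals $\mu$ and $\lambda$. So $e_S$ is the maximum of $\sum_{\omega,m} x(\omega,m)v(\omega,m)$ over these distributions. By the duality theorem of linear programming \citep[Section~7.4]{schrijver}, this maximum equals the minimum, which is attained, of $\sum_\omega\mu(\omega)\phi(\omega)+\sum_m\lambda(m)\psi(m)$ over all $\phi:\Omega\to\mathbb R$ and $\psi:M\to\mathbb R$ with $\phi(\omega)+\psi(m)\ge v(\omega,m)$ on $\Omega\times M$. Moving a constant from $\psi$ to $\phi$, we obtain functions such that
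\begin{equation}\label{eq:prices}
v(\omega,m)\le\phi(\omega)+\psi(m)\ \ \forall\,\omega,m,\qquad
\sum_\omega\mu(\omega)\phi(\omega)=e_S,\qquad
\sum_m\lambda(m)\psi(m)=0.
\end{equation}
We call $\psi(m)$ the \emph{price} of $m$. The last equality implies $\min_m\psi(m)\le0$.

\begin{example}\label{ex}
Consider the example that \citet{jain} adapts from \citet{lr}. Two states are equally likely. The receiver is willing to take an action worth $1$ to the sender at beliefs up to $1/4$, and one worth $2$ at beliefs from $3/4$ on. Messages $L$ and $H$, with probabilities $1/3$ and $2/3$, induce the beliefs $0$ and $3/4$ and give $e_S=5/3$. Then \eqref{eq:prices} holds with $\phi\equiv5/3$, $\psi(L)=-2/3$ and $\psi(H)=1/3$. After $n$ periods, the total price of the messages sent is the number of $H$'s minus $2n/3$.
\end{example}

\subsection{Uniform equilibrium payoffs}

The first assertion below is Theorem~1 of \citet{jain}. The second, which implies it, is what the proof delivers.

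\begin{theorem}\label{th:main}
We have
\[
\mathrm{Co}\,\mathcal E(\mu)\subseteq\mathcal U.
\]
More precisely, for each $e\in\mathrm{Co}\,\mathcal E(\mu)$ there are a profile $(\sigma^*,\tau^*)$ and a constant $C$ such that, for all $\delta\in(0,1)$, the payoff $\gamma^\delta(\sigma^*,\tau^*)$ is within $C(1-\delta)^{1/3}$ of $e$ and no player gains more than $2C(1-\delta)^{1/3}$ by deviating.
\end{theorem}

\textbf{Construction:} Write $e=\sum_{j=1}^J\eta_je^j$ as a convex combination of the payoffs of $J$ static equilibria, and fix prices for each of them. Constants in $O(\cdot)$ depend only on these data and on the game. In particular, they never depend on a deviation.

The players cycle through the equilibria on a fixed calendar, made of rounds of lengths $N=1,2,3,\dots$. The round of length $N$ is cut at the points $\lfloor N(\eta_1+\dots+\eta_j)\rfloor$ into $J$ \emph{phases}, some possibly empty. The $j$th phase is assigned to equilibrium $j$, and its length is within $1$ of $N\eta_j$. Let $j(n)$ be the equilibrium assigned to period $n$, and let $\lambda_n,p_{n,m},\rho_n,\kappa_n,v_n,\phi_n,\psi_n$ be its components. The first $n$ periods meet $O(\sqrt n)$ rounds, each of length $O(\sqrt n)$. Hence they meet $O(\sqrt n)$ phases, and
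\begin{equation}\label{eq:calendar}
\sum_{k\le n}e^{j(k)}=ne+O(\sqrt n),
\end{equation}
because a complete round contributes an error $O(1)$ and the last round an error $O(\sqrt n)$.

\medskip

\textbf{Sender's strategy}: In the first period of a phase, $\sigma^*$ draws $m_n$ from $\rho_n(\cdot\mid\omega_n)$. In any other period, it makes this draw with probability
\[
\frac{(1-\alpha)\mu(\omega_n)}{Q(\omega_n\mid\omega_{n-1})},
\]
and otherwise repeats $m_{n-1}$.

\medskip

\textbf{Receiver's strategy}: The receiver computes the \emph{bill} $B_n=\sum_{k\le n}\psi_k(m_k)$. Under $\tau^*$ he draws $a_n$ from $\kappa_n(\cdot\mid r_n)$, where
\[
r_n=\begin{cases}m_n&\text{if }B_n\le n^{2/3},\\ \text{a fixed minimizer of }\psi_n&\text{otherwise.}\end{cases}
\]

Appendix~\ref{app} checks three things. The bill of a sender who plays $\sigma^*$ seldom exceeds $n^{2/3}$. Whatever she does, the messages $r_1,\dots,r_n$ have total price at most $n^{2/3}$. Finally, under $\sigma^*$, earlier messages are of no use to the receiver once the state has been redrawn in the current phase.

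\section{Discussion}\label{sec:discussion}

\subsection{Prices and quotas}
Quotas ensure that every dynamic deviation corresponds to a static deviation with the same marginal $\lambda$. This is more than the theorem needs. Under $\tau^*$ the sender may distort message frequencies, and \eqref{eq:prices} shows that she gains little by doing so. Nothing has to be an integer, and the account is never reset. Moreover, the bill records the messages sent rather than those used, so overruling the sender today has no effect on later tests. Like the quota strategy, $\tau^*$ need not be sequentially rational when it overrules the sender.

\subsection{Role of the pseudo-renewal assumption}
The bound on the sender's deviations uses only the fact that each $\omega_n$ has law $\mu$. The form \eqref{eq:Q} is used to describe play under $\sigma^*$, where it makes the past irrelevant after each redraw of the state. The receiver may hold extra information when a phase begins, but it expires at the next redraw. This is why no transition phases are needed.

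\section{Conclusion}\label{sec:conclusion}

One running total is enough to give a sender without feedback the partial commitment power identified by \citet{jain}. The resulting profile does not depend on the discount factor or on the desired precision. We do not know the best rate of convergence that such a profile can achieve.

\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Theorem~\ref{th:main}}

Let $K$ bound $|u_S|$, $|u_R|$ and the absolute values of all prices. Put $\Gamma_i^n(\sigma,\tau)=\sum_{k\le n}\EE_{\sigma,\tau}[u_i(\omega_k,a_k)]$.

We first describe play under $\sigma^*$. By \eqref{eq:Q}, if $n$ is not the first period of a phase, the pair $(\omega,m)$ moves to $(\omega',m')$ in period $n$ with probability
\[
\alpha\one_{\{(\omega',m')=(\omega,m)\}}+(1-\alpha)\mu(\omega')\rho_n(m'\mid\omega').
\]
Thus, whatever the receiver does, states and messages have the same law as in the following process. A \emph{shock} occurs in period $1$, and independently with probability $1-\alpha$ in each later period. The state is redrawn from $\mu$ at shocks and is otherwise unchanged. The message is redrawn from $\rho_n(\cdot\mid\omega_n)$ at shocks and in first periods of phases, and is otherwise unchanged.

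We work with this process. Let $\cT$ be the set of shock dates, and call the periods from one shock until just before the next a \emph{spell}. Conditionally on $\cT$:
\begin{enumerate}
\item[(a)] the paths of states and messages in different spells are independent, since both are redrawn when a spell begins;
\item[(b)] $(\omega_n,m_n)$ has the law $\mu(\omega)\rho_n(m\mid\omega)=\lambda_n(m)p_{n,m}(\omega)$, since $m_n$ was drawn in the current spell and the current phase.
\end{enumerate}

\begin{lemma}\label{lem:path}
For $i\in\{S,R\}$, we have $\Gamma_i^n(\sigma^*,\tau^*)=ne_i+O(n^{2/3})$.
\end{lemma}

\begin{proof}
By (b) and \eqref{eq:prices}, each $\psi_k(m_k)$ has mean zero given $\cT$. Let $k\le l$. By (a), $\EE[\psi_k(m_k)\psi_l(m_l)\mid\cT]$ vanishes unless $k$ and $l$ lie in the same spell, which has probability $\alpha^{l-k}$. Hence
\[
\EE[B_n^2]\le2K^2\sum_{k\le l\le n}\alpha^{l-k}\le\frac{2K^2n}{1-\alpha},
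\]
and Chebyshev's inequality gives $\PP(r_n\ne m_n)\le\EE[B_n^2]/n^{4/3}=O(n^{-1/3})$.

By (b), responding with $\kappa_n(\cdot\mid m_n)$ would yield the expected payoff $e_i^{j(n)}$ in period $n$. The actual expected payoff differs from it by at most $2K\,\PP(r_n\ne m_n)$. Sum over periods and apply \eqref{eq:calendar}.
\end{proof}

\begin{lemma}\label{lem:dev}
Uniformly in $\sigma$ and $\tau$,
\[
\Gamma_S^n(\sigma,\tau^*)\le ne_S+O(n^{2/3})\qquad\text{and}\qquad\Gamma_R^n(\sigma^*,\tau)\le ne_R+O(\sqrt n).
\]
\end{lemma}

\begin{proof}
\textbf{Sender's deviations.} Fix any sequence of messages. Let $t$ be the last date in $\{0,\dots,n\}$ with $B_t\le t^{2/3}$, where $B_0=0$. In every period $\psi_k(r_k)\le\psi_k(m_k)$, and for $t<k\le n$ we have $\psi_k(r_k)=\min\psi_k\le0$. Therefore
\[
\sum_{k\le n}\psi_k(r_k)\le B_t\le n^{2/3}.
\]
Each $\omega_k$ has law $\mu$ under any $\sigma$, so \eqref{eq:prices} gives
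\[
\Gamma_S^n(\sigma,\tau^*)=\sum_{k\le n}\EE[v_k(\omega_k,r_k)]\le\sum_{k\le n}\EE[\phi_k(\omega_k)+\psi_k(r_k)]\le\sum_{k\le n}e_S^{j(k)}+n^{2/3}.
\]
The first bound follows from \eqref{eq:calendar}.

\textbf{Receiver's deviations.} Under any $\tau$, the action $a_k$ depends only on $m_1,\dots,m_k$ and on independent randomization. Suppose that $k$ is the $d$th period of its phase. With probability at least $1-\alpha^d$, one of the first $d$ periods of this phase is a shock. Condition on any such $\cT$.

The spell containing $k$ began within the phase, so all of its messages up to period $k$ equal $m_k$. By (a), the messages from earlier spells are independent of $(\omega_k,m_k)$. By (b), $m_k$ then has law $\lambda_k$, and the law of $\omega_k$ given $m_1,\dots,m_k$ is $p_{k,m_k}$. So \eqref{EqR} bounds the receiver's conditional expected payoff by $e_R^{j(k)}$. For any other $\cT$, his payoff is at most $K\le e_R^{j(k)}+2K$. Thus
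\[
\EE_{\sigma^*,\tau}[u_R(\omega_k,a_k)]\le e_R^{j(k)}+2K\alpha^d.
\]
The error terms add up to at most $2K/(1-\alpha)$ in each phase, and the first $n$ periods meet $O(\sqrt n)$ phases. The second bound now follows from \eqref{eq:calendar}.
\end{proof}

It remains to discount. Choose $C$ so that all three error terms in Lemmas~\ref{lem:path} and~\ref{lem:dev} are at most $Cn^{2/3}$ in absolute value for every $n\ge1$. The weights $w_n=(1-\delta)\delta^{n-1}$ form a probability distribution with mean $1/(1-\delta)$, and $\sum_{n\ge k}w_n=\delta^{k-1}$. Hence, for every profile,
\[
\gamma_i^\delta(\sigma,\tau)-e_i=(1-\delta)\sum_{n\ge1}w_n\bigl(\Gamma_i^n(\sigma,\tau)-ne_i\bigr).
\]
By Jensen's inequality, $(1-\delta)\sum_nw_nn^{2/3}\le(1-\delta)^{1/3}$. So Lemma~\ref{lem:path} places $\gamma^\delta(\sigma^*,\tau^*)$ within $C(1-\delta)^{1/3}$ of $e$, and Lemma~\ref{lem:dev} bounds the payoff of a deviating player $i$ by $e_i+C(1-\delta)^{1/3}$. This is the second assertion of the theorem. Given $\epsilon>0$, any $\delta_0<1$ with $2C(1-\delta_0)^{1/3}\le\epsilon$ then shows that $e\in\mathcal U$. \qed

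\end{document}
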